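\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={\rm(\arabic*)}}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}

\renewcommand{\O}{\mathcal O}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathbb B}
\newcommand{\G}{\mathbb G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\bH}{\mathbf H}
\newcommand{\bA}{\mathbf A}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\oo}{{\circ\circ}}
\newcommand{\et}{{\mathrm{\acute et}}}
\DeclareMathOperator{\Spa}{Spa}
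\DeclareMathOperator{\Spd}{Spd}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Frac}{Frac}

\title{$G$-torsors on perfectoid spaces for group diamonds $G$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a group object in locally spatial diamonds over a non-Archimedean field of residue characteristic $p$. We prove that \'etale and $v$-topological $G$-torsors agree on all perfectoid spaces if and only if $G$ is formally smooth in the sense of Fargues--Scholze. For rigid groups in characteristic $0$, the agreement is a theorem of Heuer.

The proof rests on a structure theorem which takes the place of the $p$-adic exponential: near the identity, a formally smooth group diamond is filtered by open subgroups whose successive quotients are commutative and acyclic on affinoid perfectoid spaces.
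\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In algebraic geometry, smoothness of a group scheme ensures that its flat torsors are \'etale-locally trivial \cite[Th\'eor\`eme 11.7]{Gro68}. This article determines which property plays this role for torsors on perfectoid spaces.

Let $K$ be a non-Archimedean field of residue characteristic $p$. By a \emph{group diamond} over $K$ we mean a group object $G$ in locally spatial diamonds over $\Spd(K,\O_K)$. For a perfectoid space $X$ over $K$, pullback along $\nu\colon X_v\to X_\et$ gives a fully faithful functor
\begin{equation}\label{eq:functor}
\{\text{$G$-torsors on $X_\et$}\}\longrightarrow\{\text{$G$-torsors on $X_v$}\}.
\end{equation}
It is an equivalence for $\G_a$ by Scholze \cite[Proposition 8.8]{Sch22} and for $\GL_n$ by Kedlaya--Liu \cite[Theorem 3.5.8]{KL16}. Heuer \cite[Theorem 1.1]{Heu26} proved that it is an equivalence for every rigid analytic group in characteristic $0$, and that $R\nu_*G=G$ if such a group is commutative. Related descent theorems have since been obtained for almost vector bundles \cite{CLJY26}, perfect complexes \cite[Appendix C]{LNRZ26} and analytic $p$-divisible groups \cite{Ger26}.

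On the other hand, \eqref{eq:functor} is not always an equivalence, as $G=\underline{\Z}_p$ shows. The dividing line turns out to be the following notion.

\begin{Definition}[{\cite[Definition IV.3.1]{FS21}}]
A $v$-sheaf $Y$ over $K$ is \emph{formally smooth} if for every Zariski closed immersion $S_0\subseteq S$ of affinoid perfectoid spaces over $K$ and every $y\in Y(S_0)$, there is an \'etale map $S'\to S$ with image containing $S_0$ such that the pullback of $y$ to $S'\times_SS_0$ extends to $S'$.
\end{Definition}

\begin{Theorem}\label{t:main}
For a group diamond $G$ over $K$, the following are equivalent:
\begin{enumerate}
\item The functor \eqref{eq:functor} is an equivalence for every perfectoid space $X$ over $K$.
\item $G$ is formally smooth.
\end{enumerate}
If they hold and $G$ is commutative, then $R\nu_*G=G$ on every perfectoid space over $K$.
\end{Theorem}

We do not assume that $G$ is an adic space or has finite dimension, and $K$ may have either characteristic. Note that condition (2) does not involve the group law. As smooth rigid spaces are formally smooth \cite[Section IV.3]{FS21}, we obtain for example:

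\begin{Corollary}
The functor \eqref{eq:functor} is an equivalence whenever the diamond underlying $G$ is that of a smooth rigid space. This includes rigid groups over perfectoid fields of any characteristic, and arbitrary group laws on perfectoid polydiscs.
\end{Corollary}

For the last sentence, one passes to the reduced subgroup in the first case and to the tilt in the second. The theorem also applies to the formally smooth Banach--Colmez spaces of \cite[Section IV.3]{FS21}. It shows that \eqref{eq:functor} is not always an equivalence for $\O^\circ$ or $\prod_{\mathbb N}\O^+$, and it becomes false for general $v$-sheaves of groups; see Examples \ref{ex:1} and \ref{ex:2}. We only consider groups over a field, and make no claim about families of groups.

\subsection{Small open subgroups}
We follow the outline of \cite{Heu26}: first reduce the structure group to a small open subgroup, then trivialise the torsor by successive approximation. For rigid groups, the second step uses the exponential. A group diamond comes with neither a Lie algebra nor local coordinates, and most of this article is spent on the following substitute.

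\begin{Theorem}\label{t:small}
Let $G$ be a formally smooth group diamond over $K$.
\begin{enumerate}
\item The connected partially proper open subgroups form a neighbourhood basis of the identity.
\item Every sufficiently small such subgroup $H$ has a chain $H=H_0\supseteq H_1\supseteq\cdots$ of such subgroups which is a neighbourhood basis of the identity, where $H_{i+1}$ is normal in $H_i$, and $H_i/H_{i+1}$ is commutative, is killed by a power of $p$, and has no higher $v$-cohomology on affinoid perfectoid spaces.
\item For such $H$ and every affinoid perfectoid $X$ over $K$, we have $H^1_v(X,H)=1$. If $H$ is commutative, then $H^n_v(X,H)=0$ for all $n\geq1$.
\end{enumerate}
\end{Theorem}

\subsection{Invariant points}
The chain is cut out by homomorphisms to $\O/\O^\oo$, and the problem is to show that any exist. We use that the maximal points of a bounded subgroup form a compact semigroup under Berkovich's convolution \cite[Section 5.2]{Ber90}. Convolution is separately continuous, so the Ryll-Nardzewski theorem produces a point which is translation invariant up to a compact topological group $Q$. For a Tate curve, $Q$ is the skeleton. The residue field of this point is the function field of a pro-algebraic group, to which there is a reduction map. This last construction is modelled on the stably dominated groups of Hrushovski--Rideau-Kikuchi \cite{HRK19}.

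Formal smoothness provides enough discs in $G$ to fill a neighbourhood of the identity. We show that discs map to points in $Q$. We then deduce that near the identity neither compact groups nor semi-abelian varieties nor semisimple groups can obstruct the d\'evissage, which leaves only $\G_a$.

\section*{Setup and notation}

We use the foundations and set-theoretic conventions of \cite{Sch22}. Put $*=\Spd(K,\O_K)$. We identify perfectoid spaces over $K$ with their tilts, equipped with a map to $*$. Thus $\O$, $\O^+$, $\O^\circ$, $\O^\oo$ always denote the sheaves \emph{in characteristic $p$}. We write $\B^I$ for the perfectoid closed unit polydisc with coordinates indexed by a set $I$, and $\B$ for the disc.

Let $C_0$ be the tilt of a completed algebraic closure of $K$, so that $\Spa C_0\to *$ is a torsor under $\Gal_K$, and fix a pseudo-uniformiser $\varpi\in C_0$. The letters $C,L,M$ denote complete algebraically closed extensions of $C_0$, and $\wt L$ is the residue field of $L$. When working over $C$, we let $L^+$ be any open valuation ring with $\O_C\subseteq L^+\subseteq\O_L$, with image $\wt L^+\subseteq\wt L$, and we put $Y(L)=Y(L,\O_L)$. We call $C$ \emph{large} if it is spherically complete with value group $\mathbb R_{>0}$. Every $C$ has a large extension.

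An abelian $v$-sheaf is \emph{acyclic} if it has no higher cohomology on affinoid perfectoid spaces. Over $C_0$, the open disc $\O_{<r}=\bigcup_{|a|<r}a\O^+$ is acyclic, since $\O^+$ is almost acyclic.

We write $\M(Y)$ for the set of maximal points of a locally spatial diamond $Y$. If $Y$ is spatial, this is a compact Hausdorff quotient of $|Y|$ \cite[Section 13]{Sch22}. For separated $Y$, let $\ol Y$ be the canonical compactification over the base field \cite[Proposition 18.6]{Sch22}. Thus $Y$ is partially proper if $Y=\ol Y$. We abbreviate quasi-compact by qc, and often use the following consequence of \cite[Lemma 11.22]{Sch22}:
\begin{enumerate}
\item[(T)] If $Y=\varprojlim Y_i$ is a cofiltered limit of spatial diamonds, an open subset of $Y_i$ which contains the image of $Y$ contains the image of some $Y_j$.
\end{enumerate}

\section{Formal smoothness and reduction of structure group}

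\subsection{Necessity of formal smoothness}
We begin with the easy implication of Theorem \ref{t:main}.

\begin{Proposition}\label{p:necessary}
Let $G$ be a $v$-sheaf of groups over $K$ whose torsors on perfectoid spaces are all \'etale-locally trivial. Then $G$ is formally smooth.
\end{Proposition}

\begin{proof}
Let $S_0=\Spa(R_0,R_0^+)\subseteq S=\Spa(R,R^+)$ be Zariski closed and $g\in G(S_0)$. The space
\[X=\Spa(R\times_{R_0}R,\;R^+\times_{R_0}R^+)\]
is affinoid perfectoid over $S$. The kernels of the two projections to $R$ have product zero, so $X$ is $v$-covered by two Zariski closed copies of $S$ which meet in $S_0$. Glue the trivial torsors on these copies by $g$. The result is trivial on a separated \'etale cover of $X$. Let $S_1',S_2'\to S$ and $S_0'\to S_0$ be the pullbacks of this cover. Then $g=g_1^{-1}g_2$ on $S_0'$ for some $g_i\in G(S_i')$. Remove from $S_1'\times_SS_2'$ the closed subset $(S_0'\times_{S_0}S_0')\setminus S_0'$. On the resulting space $S'$, the section $g_1^{-1}g_2$ extends $g$.
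\end{proof}

\subsection{Neighbourhoods of the identity}
From now on, $G$ is a formally smooth group diamond over $K$, with identity $e$.

\begin{Lemma}\label{l:identity}
The point $e\in|G|$ is closed, and the limit of its qc open neighbourhoods is $*$. In particular, $G$ is separated.
\end{Lemma}

\begin{proof}
We may work over $C_0$. Maps of locally spatial diamonds are generalising, so $e$ is maximal. The limit $G_e$ therefore has one point, and the injection $\Spa C_0\to G_e$ is a $v$-cover, hence an isomorphism. Any specialisation of $e$ lies in the image of a quasi-pro-\'etale map $\Spa(M,M^+)\to G$. Looking at the generic point gives $M=C_0$. Then $M^+=\O_{C_0}$, as we are over $\Spa(C_0,\O_{C_0})$.
\end{proof}

\begin{Lemma}\label{l:cover}
Let $Y$ be a formally smooth locally spatial diamond over $C$. Then $Y\to\Spa C$ is universally open, $|Y|$ is locally connected, and every non-empty locally constructible subset contains a $C$-point.
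\end{Lemma}

\begin{proof}
Let $\Omega\subseteq Y$ be a spatial open and $S=\Spa(R,R^+)\to\Omega$ a $v$-cover. Then $S$ is Zariski closed in $\B^I$ for $I=R^+$. By formal smoothness, $\Omega$ is covered by an affinoid $S'$ which is \'etale over $\B^I$. This $S'$ is the product of a polydisc with the perfection of a smooth qc rigid space. Constructible subsets of $S'$ and of its base changes involve only finitely many coordinates. Hence $S'$ is universally open, has finitely many connected components, and has $C$-points in all non-empty constructible subsets. These properties pass to $\Omega$.
\end{proof}

Thus products of open subsets of $G$ are open. The identity component of an open subgroup is again an open subgroup, and it is geometrically connected because it has a rational point. The next lemma is the only further way in which we use formal smoothness. A \emph{box} in $\B^I$ is a smaller polydisc obtained by shrinking finitely many radii.

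\begin{Lemma}\label{l:chart}
Over any $C$, there are a box $B$ in some $\B^I$ and a map $f\colon B\times\B\to G_C$ with $f(t,0)=f(0,z)=e$, such that $f(B'\times\{\varpi\})$ is a neighbourhood of $e$ for every box $B'\subseteq B$.
\end{Lemma}

\begin{proof}
By \cite[Proposition 11.24]{Sch22}, a qc neighbourhood of $e$ has an open quasi-pro-\'etale cover $\pi$ by an affinoid perfectoid $S=\Spa(R,R^+)$. Choose $s_0\in S(C)$ over $e$ and let $I=\{a\in R^+:a(s_0)=0\}$. Then $S$ is Zariski closed in $\B^I$, with $s_0=0$. The Zariski closed subspaces $\B^I\times0$ and $\{(s,\varpi s):s\in S\}$ of $\B^I\times\B^I$ meet only in the origin. So the maps $e$ and $\pi$ glue to a map on their union. By formal smoothness, this extends near the origin to a map $f_0\colon B\times B\to G_C$, since an \'etale neighbourhood of the origin has a section over a box. Put $f(t,z)=f_0(t,zt)$. Then $f(B'\times\{\varpi\})\supseteq\pi(S\cap B')$.
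\end{proof}

\subsection{Approximation for quotient sheaves}
Adapting the terminology of \cite{Heu26}, we say that a $v$-sheaf $E$ has the \emph{approximation property} if $E(\varprojlim S_i)=\varinjlim E(S_i)$ for all cofiltered systems of spatial diamonds. All quotients are taken in the $v$-topology.

\begin{Proposition}\label{p:reduction}
The open subgroups $W\subseteq G$ form a neighbourhood basis of $e$. For each of them:
\begin{enumerate}
\item $G/W$ has the approximation property.
\item Every $G$-torsor on a perfectoid space $X$ reduces to $W$ \'etale-locally on $X$.
\item If $G$ is commutative, then $R^n\nu_*(G/W)=0$ for $n\geq1$.
\end{enumerate}
\end{Proposition}

\begin{proof}
The first claim follows by van Dantzig's argument. Given a qc open $\Omega\ni e$, Lemma \ref{l:identity} and (T) give a symmetric open $V\ni e$ with $\Omega V\subseteq\Omega$. Then $\bigcup_nV^n\subseteq\Omega$ is an open subgroup.

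(1) Let $S=\varprojlim S_i$. Injectivity follows from (T), as the diagonal of $G/W$ is open. A section of $G/W$ over $S$ is an open subspace of $G\times S$ which is a $W$-torsor over $S$. By universal openness, it contains a qc open $O$ which surjects onto $S$. Descend $O$ to a qc open $O_i\subseteq G\times S_i$. For large $i$, universal openness and (T) show that $O_i\to S_i$ is surjective and that $(a,b)\mapsto a^{-1}b$ maps $O_i\times_{S_i}O_i$ into $W$. So $O_i\to G/W$ descends to $S_i$.

(2) We argue as in \cite[Lemma 4.10]{Heu26}. Let $P$ be a torsor on an affinoid $X$. By (1) and descent along a trivialising cover, $P/W$ has the approximation property over $X$. Let $X'\to X$ be a strictly totally disconnected limit of \'etale covers. Then $P/W$ has a section on an affinoid $v$-cover of $X'$. This cover is a limit of rational subsets of polydiscs over $X'$, each having a section over $X'$ \cite[Lemma 2.17]{Heu26}. So $P/W$ has a section on $X'$, and hence on an \'etale cover of $X$.

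(3) By \cite[Proposition 2.14]{Heu26}, which is valid in any characteristic, this holds for every abelian sheaf with the approximation property.
\end{proof}

\section{Invariant points of compact subgroups}

In this section we work over a large field $C$, except in Corollary \ref{c:pp}. We put $k=\wt C$ and fix a section $k\to\O_C$.

\subsection{Convolution}\label{s:conv}
Let $y$ be a maximal point of a separated locally spatial diamond $Y$. Its localisation is $Y_y=\Spa(M,\O_M)/\underline\Pi$ for a profinite group $\Pi$ \cite[Proposition 21.9]{Sch22}. We call $\wt M^\Pi$ the \emph{residue field} of $y$. The field $\wt M$ is Galois over it.

As $C$ is large, finite-dimensional $C$-subspaces of $M$ have orthonormal bases. For a pair $(L,L^+)$ with valuation $|\cdot|_+$, the formula
\begin{equation}\label{eq:gauss}
\Big|\sum l_i\otimes m_i\Big|=\max|l_i|_+\qquad(m_i\text{ orthonormal})
\end{equation}
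defines a valuation on $L\otimes_CM$, because tensor products of fields over $k$ are domains. Let $(L',L'^+)$ be an extension of $(L,L^+)$. A point $u\in Y(L',L'^+)$ is \emph{generic of type $y$ over $(L,L^+)$} if it comes from an embedding $M\to L'$ which induces \eqref{eq:gauss}. For any locally spatial $Y'$, adjoining a generic point defines a section $|Y'|\to|Y'\times Y|$. This section is locally spectral: for affinoid perfectoid $Y'$, formula \eqref{eq:gauss} shows that rational subsets of $Y'\times\Spa M$ pull back to qc opens.

On maximal points we write it as $x\mapsto x\otimes y$. For $Y'=\Spa L$ we get a point $y_L\in\M(Y_L)$. These points are given by tensor product norms. So $\otimes$ is functorial, associative and symmetric, and it is separately continuous for spatial $Y,Y'$. Tensor product norms are multiplicative over any algebraically closed field \cite[Section 3]{Poi13}, so the operation $y\mapsto y_L$ is defined, functorial and transitive for all extensions of such fields.

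If $\tau$ is an automorphism of $Y'\times Y$ over $Y'$, and $g\in Y'(L)$ lies over $x$, then
\begin{equation}\label{eq:fibre}
\tau(x\otimes y)=x\otimes y'\iff\tau_g(y_L)=y'_L.
\end{equation}
Indeed, we may assume that $Y'_x=\Spa(L)/\underline{\Pi}'$. The left side then says that $\tau_g(y_L)$ and $y'_L$ are conjugate under $\Pi'$, and $\Pi'$ fixes $y'_L$.

For $x,y\in\M(G)$, let $x*y$ be the image of $x\otimes y$ under multiplication.

\subsection{The compact subgroup generated by a bounded group}
A closed subset of $\M(\Omega)$, for a qc open $\Omega\subseteq G$, defines a qcqs subsheaf of $\ol G$. A \emph{compact subgroup} is a subgroup of $\ol G$ of this form. It is determined by its points $N(L)\subseteq G(L)$. If it is contained in $G$, it is a spatial diamond.

\begin{Proposition}\label{p:haar}
Let $\Omega\subseteq G$ be a qc open and $\Gamma\subseteq\Omega(C)$ a subgroup of $G(C)$, with closure $\Sigma\subseteq\M(\Omega)$.
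\begin{enumerate}
\item There is a smallest compact subgroup $N=\langle\Gamma\rangle$ containing $\Gamma$. It lies in $\ol{\Omega\Omega^{-1}}$.
\item The semigroup $(\Sigma,*)$ has a smallest ideal $Q$, which is a compact topological group. Let $\eta$ be its identity. There is a homomorphism $\chi\colon N\to\underline Q$ such that
\[g\cdot\eta_L=\chi(g)_L\qquad\text{for all }g\in N(L).\]
It is the identity on $Q\subseteq\M(N)$, and $\chi(\Gamma)$ is dense. The kernel $N^1$ of $\chi$ is given by $N^1(L)=\{g\in G(L):g\eta_L=\eta_L\}$.
\item Let $\Gamma$ be generated by $c(Y(C))$ for a map $c\colon Y\to\Omega$, where $Y(C)$ is dense in $|Y|$. Then for every large $C'\supseteq C$, the group $N_{C'}$ is the smallest compact subgroup containing $c(Y(C'))$.
\end{enumerate}
\end{Proposition}

\begin{proof}
By separate continuity, $\Sigma$ is stable under $*$. It is thus a compact Hausdorff monoid with separately continuous multiplication and a dense subgroup. Continuous functions on it are weakly almost periodic on $\Gamma$, so they carry a two-sided invariant mean by the Ryll-Nardzewski theorem \cite{RN67}. By de Leeuw--Glicksberg \cite[Section 2]{dLG61}, this implies that the smallest ideal $Q$ is a compact topological group. For $s\in\Sigma$ we have $s*\eta=\eta*s*\eta=\eta*s$, and $\eta*\Gamma$ is dense in $Q=\eta*\Sigma$.

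Define $N(L)$ as the set of $g\in G(L)$ with $g\eta_L=q_L$ for some $q\in Q$, and put $\chi(g)=q$. Translating on the right by $\Gamma$ and using continuity, we get $gq'_L=(q*q')_L$ for all $q'\in Q$. So $N(L)$ is a group containing $\Gamma$, and $\chi$ is a homomorphism. If $u$ lies over $\eta_L$, then
\begin{equation}\label{eq:quotient}
g=(gu)u^{-1},\qquad\text{where $gu$ lies over $\chi(g)_L$.}
\end{equation}
Hence $N$ lies in $\ol{\Omega'}$ for $\Omega'=\Omega\Omega^{-1}$, and in every compact subgroup containing $\Gamma$.

It remains to see that $N$ is closed. Let $\tau(a,b)=(a,ab)$. By \eqref{eq:fibre}, a point $g$ over $x\in\M(\Omega')$ belongs to $N$ if and only if
\[x*\eta\in Q\qquad\text{and}\qquad\tau(x\otimes\eta)=x\otimes(x*\eta),\]
and then $\chi(g)=x*\eta$. So it suffices to show that $(x,q)\mapsto x\otimes q$ is jointly continuous on $\M(\Omega')\times Q$. Let $Z\subseteq\M(\Omega'\times\Omega)$ be the preimage of $\Sigma$. Using convolution in $G\times G$, the group $Q$ acts on the compact space $Z*(e,\eta)$ by $z\mapsto z*(e,q)$. By Ellis' theorem \cite{Ell57}, a separately continuous action of a compact group on a compact Hausdorff space is jointly continuous. Since $x\otimes q=(x\otimes\eta)*(e,q)$, this proves (1) and (2).

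In (3), density gives $c(Y)\subseteq N$. Conversely, a compact subgroup over $C'$ which contains $\Gamma$ contains $q_{C'}$ for all $q\in Q$ by continuity. So it contains $N_{C'}$ by \eqref{eq:quotient}.
\end{proof}

\subsection{Reduction to algebraic groups}
Until the end of the proof of Proposition \ref{p:disc}, we fix an open subgroup $U$ contained in a qc open $\Omega$, and a \emph{normal} subgroup $\Gamma\subseteq U(C)$. We use the notation of Proposition \ref{p:haar}. Generic points are of type $\eta$ unless stated otherwise.

Write $G_\eta=\Spa(M)/\underline\Pi$, and let $F$ be the residue field of $\eta$. By \eqref{eq:gauss}, the residue field of $\eta\otimes\eta$ is
\[\Frac(\wt M\otimes_k\wt M)^{\Pi\times\Pi}=\Frac(F\otimes_kF).\]
The automorphism $(u,v)\mapsto(u,uv)$ fixes $\eta\otimes\eta$. As inversion fixes $\eta$, so does $(u,v)\mapsto(uv,v)$. Multiplication thus gives a coassociative map $F\to\Frac(F\otimes_kF)$ for which both shear maps are automorphisms of $\Frac(F\otimes_kF)$. We apply Weil's theorem on birational group laws, in Hrushovski's form for infinitely many variables (\cite{Hru90}; see also \cite[Section 3]{HRK19}). It says that $F$ is the filtered union of perfect closures of function fields $k(\bH)$ of connected smooth algebraic groups $\bH$, on which this map is induced by the group law.

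We call these $\bH$ and their quotients \emph{residual groups}. A point $u\in G(L)$ over $\eta$ gives an embedding $F\to\wt L$, and hence a point $\wt u\in\bH(\wt L)$. If $(u,v)$ lies over $\eta\otimes\eta$, then $\wt{uv}=\wt u\,\wt v$.

For a smooth algebraic group $\bH$ over $k$, let $\bH^\diamondsuit$ be the diamond of the rigid group $\bH_C^{\mathrm{an}}$. Let $\bH^\oo$ be the open polydisc of points reducing to the identity, and put
\[[\bH]=\bH^\diamondsuit/\bH^\oo.\]
This sheaf has the approximation property by Proposition \ref{p:reduction}. We have $[\bH](L)=\bH(L)/\bH^\oo(L)$, which contains $\bH(\wt L)$. As $\bH^\oo$ is open and partially proper, two maps to $[\bH]$ agree as soon as they agree on $L$-points for all $L$.

\begin{Lemma}\label{l:red}
For every residual group $\bH$ there is a map $r_\bH\colon N^1\to[\bH]$ which induces homomorphisms $N^1(L)\to\bH(\wt L)$, with $r_\bH(u)=\wt u$ for $u$ over $\eta$. For $g\in N^1(L)$ we have:
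\begin{enumerate}
\item If $r_\bH(g)\in\bH(\wt L^+)$ for all $\bH$, and $u$ is generic over $(L,L^+)$, then so is $gu$. In particular, $g\in(\Omega\Omega^{-1})(L,L^+)$.
\item If $g\in U(L,L^+)$ and $\rho\colon\bH\to\GL_n$ is irreducible, then the matrix $\Ad\rho(r_\bH(g))$ of conjugation by $\rho(r_\bH(g))$ has entries in $\wt L^+$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $r_\bH(g)=\wt{gu}\,\wt u^{-1}$ for $u\in G(L')$ generic over $L$. If $v$ is generic over $L'$, then so is $w=u^{-1}v$. Hence $\wt{gv}=\wt{gu}\,\wt w$ and $\wt v=\wt u\,\wt w$, so $u$ and $v$ give the same element. Their residue fields are algebraically independent over $\wt L$. So this element lies in $\bH(\wt L)$ and does not depend on $u$. Since $N^1(L)$ preserves generic points, $r_\bH$ is a homomorphism, and it has the stated value on points over $\eta$.

By \eqref{eq:quotient}, the map $\ol{\Spa M}\times\ol{\Spa M}\to N^1$, $(u',u)\mapsto u'u^{-1}$, is a $v$-cover. A lift of the canonical point of $\bH(\wt M)$ to $\bH(\O_M)$ gives $h\colon\ol{\Spa M}\to\bH^\diamondsuit$. On $L$-points, the class of $h(u')h(u)^{-1}$ in $[\bH]$ is $r_\bH(u'u^{-1})$. Hence it descends to a map $N^1\to[\bH]$.

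(1) A point $u\in G(L')$ over $\eta$ extends to a point of $G(L',L'^+)$ generic over $(L,L^+)$ if and only if $\wt M$ maps into $\wt L'^+$ and is linearly disjoint from the residue field of $L^+$ inside that of $L'^+$. As $k$ is algebraically closed and $\wt M/F$ is algebraic, we can test this on $F$. It then says that for all $\bH$, the point $\wt u$ lies in $\bH(\wt L'^+)$ and specialises to the generic point of $\bH$ over the residue field of $L^+$. This condition is invariant under translation by $\bH(\wt L^+)$. For the last claim, write $g=(gu)u^{-1}$.

(2) Consider the locally spectral map $|U|\to|G|$, $g\mapsto gug^{-1}$, where $u$ is generic over $g$. It sends $U(C)$ to $\eta$, since $\Gamma$ is normal. By Lemma \ref{l:cover}, it sends $|U|$ into every qc open neighbourhood of $\eta$, hence to $\eta$. So $a\rho(\wt u)a^{-1}$ has entries in $\wt L'^+$, where $a=\rho(r_\bH(g))$. By Burnside's theorem, the $n^2$ entries of $\rho$ are linearly independent over $k$. Formula \eqref{eq:gauss} now shows that $aE_{ij}a^{-1}$ has entries in $\wt L^+$ for every matrix unit $E_{ij}$.
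\end{proof}

\begin{Lemma}\label{l:lie}
Let $\chi_1\colon N\to\underline{Q}_1$ be the composite of $\chi$ with a Lie quotient $Q\to Q_1$. Then $\eta$ has an open neighbourhood $\Omega_1\subseteq G$ such that $\chi_1$ is trivial on $N(L)\cap\Omega_1(L)$ for all $L$.
\end{Lemma}

\begin{proof}
Choose a qc open $\Omega_0\ni\eta$ such that $\chi_1$ maps $N\cap\Omega_0$ into a closed neighbourhood of $1$ which contains no non-trivial subgroup. Let $\Omega'\ni e$ be the qc open set of those $h$ with $hu\in\Omega_0$, for $u$ generic over $h$. Lemma \ref{l:red}(1) gives $\Omega'G_\eta\subseteq\Omega'$. By (T), there is an open $\Omega_1\ni\eta$ with $\Omega'\Omega_1\subseteq\Omega'$. For $g\in N(L)\cap\Omega_1(L)$, all the powers $\chi_1(g)^n=\chi_1(g^nu)$ with $n\geq0$ then lie in the chosen neighbourhood. Their closure is a subgroup, so $\chi_1(g)=1$.
\end{proof}

We recall two consequences of the structure theorems of Chevalley and Rosenlicht \cite{Bri17}. Modulo a connected unipotent normal subgroup, $\bH$ has an isogeny to the product of a semi-abelian variety and a semisimple group. As $k$ has characteristic $p$, this gives:
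\begin{enumerate}
\item[(S1)] An element of $\bH(\wt L)$ which dies in every semi-abelian quotient, and under $\Ad\rho$ for every irreducible $\rho$, has finite order.
\item[(S2)] If $\bH\neq1$ and all its irreducible representations have dimension one, then $\bH$ surjects onto $\G_a$ or onto a non-zero semi-abelian variety.
\end{enumerate}

\subsection{Discs in compact subgroups}

\begin{Lemma}\label{l:rigid}
Let $\bH$ be a connected smooth algebraic group over $k$ and $\phi\colon\B_L\to[\bH]$ a map.
\begin{enumerate}
\item If $\bH$ is semi-abelian, then $\phi$ is constant.
\item If $\phi(\B(L'))\subseteq\bH(\wt L')$ for all $L'\supseteq L$, then $\phi(\varpi)=\phi(0)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let first $\bH$ be an abelian variety, so that $[\bH](L')=\bH(\wt L')$. The residue field of a maximal point of $\B_L$ is $\wt L$ or the perfection of $\wt L(T)$. So the value of $\phi$ there lies in $\bH(\wt L)$. The fibres of $\phi$ over $\bH(\wt L)$ are open and stable under specialisation. They therefore partition $\B_L$, and $\phi$ is constant. In general, after translating $\phi$, we may now replace $\bH$ by its linear part.

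For (1) it remains to treat $[\G_m]=\O^\times/(1+\O^\oo)$. The sheaf $1+\O^\oo$ is acyclic, being the union of the groups $1+a\O^\oo$ with $|a|<1$, which have complete filtrations with quotients $\O^\oo/a$. So $\phi$ lifts to a unit on $\B_L$, and every such unit is a constant times a section of $1+\O^\oo$.

In (2), a regular function on $\bH$ pulls back to a section of $\O/\O^\oo$ of norm at most $1$. This is an element of $\wt L[z^{1/p^\infty}]$, so it has the same value at $0$ and at $\varpi$.
\end{proof}

\begin{Proposition}\label{p:disc}
Let $f\colon\B\to U$ be a map with $f(\B(C))\subseteq\Gamma$. Then $\chi\circ f$ is constant.
\end{Proposition}

\begin{proof}
By density, $f$ maps to $N$. Put $g(x,y)=f(x)^{-1}f(y)$. This lies in $N^1(L)$ whenever $x,y\in\B(L)$ lie over the same point of $\M(\B)$.

\smallskip
\emph{Step 1: for such $x,y$ and a semi-abelian residual group $\bA$, we have $r_\bA(g(x,y))=0$.}
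The spatial diamond $\Omega\cap N^1$ is the limit of the $\Omega\cap\chi^{-1}(Q')$, where $Q'$ runs through the closed neighbourhoods of the identity of $Q$. By approximation, $r_\bA$ extends to a map $\lambda\colon\Omega\cap\chi^{-1}(Q')\to[\bA]$ for some $Q'$, such that $\lambda(ab)=\lambda(a)+\lambda(b)$ whenever all three terms are defined.

Cover $\M(\B)$ by open sets $B_j$ so small that $\chi(g(x,y))\in Q'$ whenever $x,y$ lie over the union of two intersecting $B_j$. Choose $C$-points $a_j\in B_j$. The sections $\lambda(g(a_j,y))$ of $[\bA]$ over $B_j$ differ on overlaps by the constants $\lambda(g(a_j,a_l))$. As $\M(\B)$ is an inverse limit of finite trees, constant sheaves on it have no $H^1$. So after adding locally constant functions, these sections glue to a map $\Phi\colon\B\to[\bA]$. For $x,y$ over the same point, we get $r_\bA(g(x,y))=\Phi(y)-\Phi(x)$. This vanishes by Lemma \ref{l:rigid}.

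\smallskip
\emph{Step 2: if $\zeta\in\M(\B)$ lies in the open unit disc and $(x,y)$ lies over $\zeta\otimes\zeta$, then $r_\bH(g(x,y))$ has finite order for every $\bH$.}
As $|x|,|y|<1$, we have $g(x,y)\in U(L,L^+)$ for every $L^+$. By Lemma \ref{l:red}(2), the matrix $c=\Ad\rho(r_\bH(g(x,y)))$ has entries in $\bigcap\wt L^+=k$. So it depends only on $\zeta$. The relation $g(x,y)g(y,z)=g(x,z)$ over $\zeta\otimes\zeta\otimes\zeta$ gives $c^2=c$, hence $c=1$. Now use Step 1 and (S1).

\smallskip
\emph{Step 3: conclusion.}
Let $\chi_1$ and $\Omega_1$ be as in Lemma \ref{l:lie}. It suffices to show that the continuous map $\phi=\chi_1\circ f\colon|\B|\to Q_1$ is constant.

A specialisation of $\eta$ in the qc open $\Omega\Omega$ induces a valuation on $F$, and only $\eta$ induces the trivial one. Being trivial on $k(\bH)$ is a pro-constructible condition. By compactness of the constructible topology, there is thus an $\bH$ such that every such specialisation whose valuation is trivial on $k(\bH)$ lies in $\Omega_1$.

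Let $y_0\in|\B|$ be a point of the open unit disc, with maximal generalisation $\zeta$. Let $m$ be the order found in Step 2 for $\zeta$ and this $\bH$. Consider the continuous map
\[|\B|\longrightarrow|\Omega\Omega|,\qquad y\longmapsto g(x,y)^mu,\]
where $x$ is generic of type $\zeta$ over $y$, and $u$ is generic over $(x,y)$. It sends $y_0$ to a specialisation of $\eta$. There, $g(x,y)^mu$ and $u$ induce the same embedding of $k(\bH)$, so this specialisation lies in $\Omega_1$. Hence $(\phi(\zeta)^{-1}\phi(y))^m=1$ for $y$ near $y_0$. In a Lie group, $1$ is isolated among the elements of order dividing $m$. So $\phi$ is constant near $y_0$.

Thus $\phi$ is constant on the open unit disc, and by translation on every residue disc. In $\M(\B)$, the closure of each residue disc contains the Gauss point. So $\phi$ is constant.
\end{proof}

This already gives Theorem \ref{t:small}(1).

\begin{Corollary}\label{c:pp}
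Over $K$, the connected partially proper open subgroups of $G$ form a neighbourhood basis of $e$.
\end{Corollary}

\begin{proof}
We first work over $C$ and take $\Gamma=U(C)$. Shrink the box in Lemma \ref{l:chart} so that $f(B\times\B)\subseteq U$. Proposition \ref{p:disc} and the density of $C$-points show that $f$ maps to $N^1$. By Lemma \ref{l:rigid}(2), we have $r_\bH(f(t,\varpi))=1$ for all $t\in B(L)$ and all $\bH$. By Lemma \ref{l:red}(1), the point $f(t,\varpi)$ thus lies in $(\Omega\Omega^{-1})(L,L^+)$ for all $L^+$.

Now choose a qc open $V\ni e$ over $K$ with $V_C\subseteq f(B\times\{\varpi\})$. The qc injection $\ol V_C\cap\Omega\Omega^{-1}\to\ol V_C$ is surjective on points, hence an isomorphism. So $\ol V$ is contained in a qc open $\Omega'\subseteq G$. The map $|\Omega'|\to\M(\Omega')$ is closed, and its fibre over $e$ is $\{e\}$ by Lemma \ref{l:identity}. Therefore any open subgroup $W\subseteq V$ contains a symmetric open $O\ni e$ which is stable under specialisation in $\Omega'$. All $L$-points of $O$ extend to $(L,L^+)$-points. The same follows for the subgroup $\bigcup_nO^n\subseteq W$, which is thus partially proper. Take its identity component.
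\end{proof}

\section{Characters of small subgroups}

\subsection{Accessible subgroups}
A \emph{character} of a group diamond is a homomorphism to $[\G_a]=\O/\O^\oo$. Let $N\subseteq G_C$ be a compact subgroup, where $C$ need not be large. We call a subgroup $N_n\subseteq N$ \emph{accessible} if there is a chain
\[N=N_0\supseteq N_1\supseteq\dots\supseteq N_n,\qquad N_{i+1}=\{g\in N_i:|\xi_i(g)|\leq1\},\]
with characters $\xi_i$ of $N_i$. The inequality is imposed at maximal points, so each $N_i$ is a compact subgroup. The map $g\mapsto g^{p^n}$ sends $N$ into $N_n$. Restricting characters shows that accessible subgroups are stable under finite intersection. Let $N_\infty$ be the intersection of all of them.

\begin{Lemma}\label{l:access}
$N_\infty$ is the largest compact subgroup of $N$ without non-zero characters. Its formation commutes with extension of $C$.
\end{Lemma}

\begin{proof}
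A subgroup without non-zero characters lies in every $N_n$. Conversely, let $\xi\neq0$ be a character of $N_\infty$. As $N_\infty$ is qcqs and $\O/\O^\oo=\varinjlim_{|a|<1}\O/a\O^\oo$, it lifts to a homomorphism $\xi'$ to some $\O/a\O^\oo$. The character $a^{-1}\xi'$ takes a value of absolute value greater than $1$. By approximation it extends to a character of an accessible subgroup. This contradicts the definition of $N_\infty$.

For affinoid perfectoid $Y$ and $C'\supseteq C$ we have
\[(\O/\O^\oo)(Y_{C'})=(\O/\O^\oo)(Y)\otimes_{\O_C}\O_{C'}.\]
By flatness, the same holds for spatial $Y$, and then for modules of characters. So $(N_\infty)_{C'}$ has no non-zero characters and lies in $(N_{C'})_\infty$. The other inclusion is clear.
\end{proof}

\subsection{Existence of characters}

\begin{Theorem}\label{t:characters}
Over a large field $C$, there is a compact subgroup $D\subseteq G_C$ which is a neighbourhood of $e$ and satisfies $D_\infty=\{e\}$.
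\end{Theorem}

\begin{proof}
\emph{Step 1: construction of $D$.}
Choose a partially proper open subgroup $U$ inside a qc open $\Omega$, and an open subgroup $V$ inside a qc open $\Omega'$ with $\Omega'\Omega'^{-1}\subseteq U$. With $f$ as in Lemma \ref{l:chart}, put $c(h,t)=hf(t,\varpi)h^{-1}$. By (T), we can shrink $B$ so that $c(\Omega\times B)\subseteq V$. Let $\Gamma\subseteq V(C)$ be generated by $c(U(C)\times B(C))$. It is normal in $U(C)$. Put $D=\langle\Gamma\rangle$. Then $D\subseteq\ol U=U$, and $D$ contains the neighbourhood $f(B\times\{\varpi\})$ of $e$.

By Proposition \ref{p:haar}(3) and Lemma \ref{l:access}, we are free to enlarge $C$. We may thus assume that $D_\infty(C)$ is dense in $\M(D_\infty)$. Indeed, take the union of a chain of large fields $C^{(\alpha)}$, $\alpha<\omega_1$, such that every maximal point of $D_\infty$ over $C^{(\alpha)}$ comes from a $C^{(\alpha+1)}$-point. The union is large because every nest of balls has a countable cofinal subnest. Density holds because the space of maximal points over the union is the inverse limit of those over the $C^{(\alpha)}$.

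Applying Proposition \ref{p:disc} to the discs $z\mapsto c(h,zt)$ gives $\chi(\Gamma)=1$. So $Q=\{\eta\}$, and $D(L)$ is the stabiliser of $\eta_L$. By \eqref{eq:quotient}, the space $\M(D)$ is an image of the Berkovich spectrum of the domain $M\wh\otimes_CM$. It is therefore connected.

\smallskip
\emph{Step 2: every map $\psi\colon D\to[\bA]$, with $\bA$ semi-abelian, is constant.}
Let $Z\subseteq\ol\Omega$ be given by the closure of $U(C)$ in $\M(\Omega)$. Conjugation by $U(C)$ fixes $\eta$. By continuity and \eqref{eq:fibre}, conjugation by $Z(L)$ fixes $\eta_L$, and so preserves $D(L)$. Hence $c$ extends to $Z\times\ol B\to D$. Lemma \ref{l:rigid}(1), applied to $z\mapsto\psi(g\,c(h,zt))$, shows that
\begin{equation}\label{eq:psi}
\psi(g\,c(h,t))=\psi(g)\qquad\text{on }D\times Z\times\ol B.
\end{equation}
Write $\bA^\oo=\bigcup_{s<1}\bA_s$, where the compact subgroup $\bA_s$ is the polydisc of radius $s$. Since $D$ and $D\times Z\times\ol B$ are qcqs, $\psi$ lifts for some $s$ to a map $\psi_s\colon D\to\bA^\diamondsuit/\bA_s$ which still satisfies \eqref{eq:psi}.

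Fix $g\in D(L)$. The condition $\psi_s(gu)=\psi_s(g)$ on $u$ defines a closed subset of $\M(D_L)$. It contains $\Gamma$, and so it contains $\eta_L$. Thus $\psi(gu)=\psi(g)$ for $u$ generic over $L$. But $gu$ is generic as well, so the case of the identity element gives $\psi(gu)=\psi(e)$.

\smallskip
We now apply Section 3 to the normal subgroup $D_\infty(C)$ of $U(C)$, which generates $D_\infty$. Write $Q_\infty$ and $\eta_\infty$ for the resulting objects.

\smallskip
\emph{Step 3: $Q_\infty$ is trivial.}
Let $Q_1$ be a Lie quotient of $Q_\infty$. As $Q_1$ is a compact manifold, the map $\chi_1\colon\M(D_\infty)\to Q_1$ extends continuously to a neighbourhood in $\M(D)$, hence to $\M(D_n)$ for some accessible $D_n$. Composing with $g\mapsto g^{p^n}$, we get a continuous map
\[\psi\colon\M(D)\longrightarrow Q_1,\qquad\psi(q)=\chi_1(q)^{p^n}\quad\text{for }q\in Q_\infty.\]
By Ellis' theorem, $Q_\infty$ acts continuously on the compact connected space $\eta_\infty*\M(D)$. So all orbit maps induce the same map on \v Cech cohomology. The orbit map of $\eta_\infty$ is the inclusion of $Q_\infty$, while $\eta$ is a fixed point. Therefore $\psi\colon Q_\infty^0\to Q_1^0$ is zero on rational cohomology in positive degrees.

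But this map is also injective on rational cohomology. Indeed, power maps of compact connected Lie groups are rational isomorphisms. Moreover, $Q_\infty^0\to Q_1^0$ is a limit of surjections of compact connected Lie groups, and these split up to isogeny. It follows that $Q_1$ is finite. Then $\psi$ is constant, so $Q_1$ is a $p$-group. If it were non-trivial, it would surject onto $\F_p\subseteq\O/\O^\oo$, contrary to Lemma \ref{l:access}.

\smallskip
\emph{Step 4: every residual group $\bH$ of $D_\infty$ is trivial.}
By Step 3, $r_\bH$ is defined on all of $D_\infty$. A point $u\in G(L)$ over $\eta_\infty$ lies in $U(L,L^+)$ for all $L^+$, as $U$ is partially proper. By Lemma \ref{l:red}(2), the matrix $\Ad\rho(\wt u)$ has entries in $k$ for every irreducible $\rho$. Since $\wt u$ is a generic point of $\bH$, this means that $\Ad\rho$ is trivial, so $\dim\rho=1$.

If $\bH\neq1$, then by (S2) we may assume that $\bH$ is $\G_a$ or is semi-abelian and non-zero. In the first case, $r_\bH$ is a non-zero character, contrary to Lemma \ref{l:access}. In the second case, extend $r_\bH$ by approximation to a map $\lambda\colon D_n\to[\bH]$. By Step 2, the map $g\mapsto\lambda(g^{p^n})$ is constant on $D$. Hence $p^n$ kills the generic point $\wt u$ of $\bH$, which is absurd.

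\smallskip
So the residue field of $\eta_\infty$ is $k$. A large field has no proper immediate extension, so $\eta_\infty$ is a $C$-point. Now \eqref{eq:quotient} gives $D_\infty=\{e\}$.
\end{proof}

\begin{Corollary}\label{c:rational}
\leavevmode
\begin{enumerate}
\item There is a compact subgroup $E\subseteq G$ defined over $K$ which is a neighbourhood of $e$ and satisfies $(E_{C_0})_\infty=\{e\}$.
\item The point $e\in|G|$ has a countable neighbourhood basis.
\end{enumerate}
\end{Corollary}

\begin{proof}
(1) Choose an open subgroup $V\subseteq G$ with $V_C\subseteq D$. Two points of $\M(G_C)$ with the same image in $\M(G)$ come from a single point of $G(C')$, for a large $C'$, via two maps $\Spa C'\to\Spa C$ over $*$. By Proposition \ref{p:haar}(3), both maps pull $\langle V(C)\rangle$ back to $\langle V(C')\rangle$. So $\langle V(C)\rangle\subseteq D$ descends to a compact subgroup $E$ over $K$. Now apply Lemma \ref{l:access}.

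(2) We may work over $C$. Using Lemma \ref{l:chart} and (T), choose alternately decreasing open subgroups $W_n\subseteq D$ and decreasing boxes $B_n$ with
\[W_{n+1}\subseteq f(B_n\times\{\varpi\})\subseteq f(B_n\times\B)\subseteq W_n.\]
Let $B_\infty=\bigcap B_n$ and $N=\bigcap W_n$. By quasi-compactness, $N$ is the image of both $B_\infty\times\{\varpi\}$ and $B_\infty\times\B$. In particular, $\ol N$ is a compact subgroup of $D$.

Suppose that $\ol N$ has a character $\xi\neq0$. As $\O^\oo$ is acyclic and $f(t,0)=e$, we can represent $\xi\circ f$ on $B_\infty\times\B$ by a function $\phi=\sum_{j>0}a_j(t)z^j$, with $j\in\Z[1/p]$ and $\|\phi\|\geq1$. Then $\|\phi(\cdot,\varpi)\|<\|\phi\|$, although both sides equal $\sup|\xi|$. This contradiction shows that $\ol N\subseteq D_\infty=\{e\}$. By (T), the $W_n$ form a neighbourhood basis.
\end{proof}

\section{$G$-torsors on perfectoid spaces}

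We return to the base field $K$ and fix $E$ as in Corollary \ref{c:rational}. We call a connected partially proper open subgroup of $G$ \emph{small} if it lies in $E$. By (T), every open subgroup of $G_{C_0}$ contains an accessible subgroup of $E_{C_0}$. It therefore contains all $p^n$-th powers of elements of $E_{C_0}$ for some $n$.

\subsection{Acyclic quotients}
For an affinoid perfectoid $X=\Spa(R,R^+)$ over $K$, let $X_\infty=\Spa(R_\infty,R_\infty^+)$ be its base change to $C_0$. If an abelian sheaf $A$ has the approximation property and is acyclic over $C_0$, the Cartan--Leray spectral sequence gives
\begin{equation}\label{eq:CL}
H^n_v(X,A)=H^n(\Gal_K,A(X_\infty)),
\end{equation}
with discrete coefficients.

\begin{Lemma}\label{l:layer}
Let $H$ be a small subgroup, $\xi$ a character of $H$, and $H'$ the identity component of $\ker\xi$. Then $H'$ is small and normal in $H$, and $A=H/H'$ is commutative and acyclic.
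\end{Lemma}

\begin{proof}
The kernel of $\xi$ is open and partially proper, so $H'$ is small. The commutator map $H\times H\to\ker\xi$ has connected source, so it lands in $H'$. Hence $H'$ is normal and $A$ is commutative. Over $C_0$, the group $\Lambda=\ker\xi/H'$ is constant and killed by a power of $p$. Consider
\[\wh H=\{(h,a)\in H\times\O:\xi(h)\equiv a\bmod\O^\oo\},\qquad\wh A=\wh H/(H'\times0).\]
Here $\wh H$ is a connected partially proper open subgroup of $H\times\O$, and $A=\wh A/\O^\oo$.

\smallskip
\emph{Step 1: the image of the projection $a\colon\wh H\to\O$ is $\O_{<r_0}$ for some $r_0\in[1,\infty]$.}
We check this over a large field. Suppose that $|a|=r>0$ at some maximal point. The image of $\wh H$ in the Berkovich line is connected and contains $0$, so it contains the Gauss point of the disc $\B_r$ of radius $r$. Let $\ol{\Spa L}\to\wh H$ lie over this point. Every point of $\B_r$ is a difference of two points over the Gauss point. So the image of $\ol{\Spa L}\times\ol{\Spa L}$ under the difference map is $\ol\B_r$. In particular, the locally constructible subset $\{|a|>r\}$ of $|\wh H|$ is non-empty. By Lemma \ref{l:cover}, it contains a maximal point. Thus $r_0=\sup|a|$ is not attained, and the image is $\bigcup_{r<r_0}\ol\B_r$.

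\smallskip
\emph{Step 2: $\wh A$ is a union of discs over $C_0$.}
If $r_0=1$, then $\xi=0$ and $A=0$, so assume $r_0>1$. By Step 1, $\wh A\to\O_{<r_0}$ is a $\Lambda$-torsor. Let $1<r<r_0$ with $r\in|C_0^\times|$. Over the qc space $\B_r$, the torsor is induced from a finite subgroup of $\Lambda$. So the identity component $Y_r$ of the preimage of $\B_r$ is finite \'etale over $\B_r$. The union of the $Y_r$ is open and closed, hence equal to $\wh A$.

The group $Y_r$ is the perfection of a connected affinoid group which is finite \'etale over the rigid disc. By the Grauert--Remmert finiteness theorem \cite[Section 6.4.3]{BGR84}, its power-bounded functions define a formal group model with reduced special fibre. This fibre is a connected affine group with an isogeny to $\G_a$, so it is isomorphic to $\G_a$. Hence the affinoid group is a closed unit disc. Let $y$ be a coordinate on it which vanishes at the identity. The group law is an integral power series, so the discs $Y(s)=\{|y|<s\}$ are subgroups. They do not depend on $y$, and are therefore Galois stable.

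The inclusion $\O^\oo\to Y_r$ is an open immersion of discs fixing the origin, so its image is some $Y(s_0)$. For $r'<r$, the connected group $Y_{r'}$ reduces into the finite kernel of the above isogeny, and thus lies in $Y(s)$ for some $s<1$. So $A$ is a filtered union of sheaves of the form $Y(s)/Y(s_0)$ with $s<1$.

\smallskip
\emph{Step 3: acyclicity.}
By d\'evissage, it suffices to treat $Y(s)/Y(s')$ for $s^2\leq s'<s<1$. Here terms of degree at least two in $y$ can be ignored. So $y$ identifies this sheaf over $C_0$ with the acyclic sheaf $\O_{<s}/\O_{<s'}$, and $\Gal_K$ acts semilinearly on its $R_\infty^+$-module $T$ of sections over $X_\infty$.

Let $\Delta\subseteq\Gal_K$ be open and normal, and let $n\geq1$. The group $H^n(\Gal_K/\Delta,T^\Delta)$ is killed by the traces of elements of $(R_\infty^+)^\Delta$. By almost purity, these include $R^\oo$. Hence $R^\oo$ kills $H^n(\Gal_K,T)$. On the other hand, $T=R^\oo\otimes_{R^+}T$, since both discs are open. As $R^\oo$ is flat and idempotent,
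\[H^n(\Gal_K,T)=R^\oo\otimes_{R^+}H^n(\Gal_K,T)=0.\]
We conclude by \eqref{eq:CL}.
\end{proof}

\begin{Proposition}\label{p:chain}
Let $H$ be a small subgroup and $W\subseteq G$ an open subgroup. Then there are small subgroups $H=H_0\supseteq\dots\supseteq H_n$ with $H_n\subseteq W$, such that each $H_{i+1}$ is normal in $H_i$, with commutative acyclic quotient killed by a power of $p$.
\end{Proposition}

\begin{proof}
Choose a chain $E_{C_0}=E_0\supseteq\dots\supseteq E_n$ with $E_n\subseteq W_{C_0}$, defined by characters $\xi_i$. By approximation and induction, each $E_i$ and each $\xi_i$ is defined over a finite extension of $K$.

Suppose that we have found $H_i$ with $H_{i,C_0}\subseteq E_i$. The Galois conjugates of $\xi_i|_{H_{i,C_0}}$ span a finite $\F_p$-vector space $\Xi$. The identity component of their common kernel descends to a small subgroup $H_{i+1}$, and $H_{i+1,C_0}\subseteq E_{i+1}$. As in Lemma \ref{l:layer}, it is normal in $H_i$, and $A=H_i/H_{i+1}$ is commutative and killed by a power of $p$.

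Let $P\subseteq\Gal_K$ be a Sylow pro-$p$ subgroup, and $K'$ the completion of its fixed field. Choose a basis $\theta_1,\dots,\theta_m$ of $\Xi$ such that $P$ fixes $\theta_j$ modulo $\theta_1,\dots,\theta_{j-1}$. Then $\theta_j$ is defined over $K'$ on the common kernel of its predecessors. Applying Lemma \ref{l:layer} over $K'$ to each $\theta_j$ in turn, we see that $A$ is acyclic over $K'$. Now \eqref{eq:CL} applies over both $K$ and $K'$. As restriction from $\Gal_K$ to $P$ is injective on cohomology with $p$-power torsion coefficients, $A$ is acyclic over $K$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{t:small}]
Part (1) is Corollary \ref{c:pp}. For (2), apply Proposition \ref{p:chain} repeatedly, letting $W$ run through a countable neighbourhood basis, which exists by Corollary \ref{c:rational}.

For (3), let $P_0$ be an $H$-torsor on $X$. As the quotients $H_i/H_{i+1}$ are acyclic, we find $H_i$-torsors $P_i$ with $P_0\supseteq P_1\supseteq\cdots$. We claim that $\bigcap P_i\to X$ is an isomorphism, so that $P_0$ is trivial. It is injective since $\bigcap H_i=\{e\}$. To prove surjectivity, we may pass to an affinoid $v$-cover on which each $P_i$ has a section $g_i$. After passing to a subsequence, there are qc opens $\Omega_i$ with $H_{i+1}\subseteq\Omega_i\subseteq H_i$. Then $\bigcap P_i=\bigcap g_{i+1}\Omega_i$ is a decreasing intersection of spatial diamonds which surject onto $X$. Hence it surjects onto $X$.

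The same argument gives $H=\varprojlim H/H_i$. If $H$ is commutative, then the $H/H_i$ are acyclic, and the transition maps are surjective on sections over $X$. As the $v$-topos is replete, $R\Gamma_v(X,H)=R\varprojlim(H/H_i)(X)$ is concentrated in degree $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Proposition \ref{p:necessary} shows that (1) implies (2). Conversely, let $G$ be formally smooth, and let $H$ be a small subgroup. By Proposition \ref{p:reduction}(2), any $G$-torsor on $X_v$ reduces to $H$ on an \'etale cover by affinoid perfectoid spaces. There it is trivial by Theorem \ref{t:small}(3).

If $G$ is commutative, then $R^n\nu_*H$ and $R^n\nu_*(G/H)$ vanish for $n\geq1$, by Theorem \ref{t:small}(3) and Proposition \ref{p:reduction}(3). Hence so does $R^n\nu_*G$.
\end{proof}

\begin{Example}\label{ex:1}
The connected group diamonds $\O^\circ=\ol\B$ and $\prod_{\mathbb N}\O^+$ are not formally smooth. In the first, the non-empty constructible subset $\ol\B\setminus\B$ has no $C$-point. The second has no partially proper open subgroup. So each of them has a torsor on a perfectoid space which is not \'etale-locally trivial.
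\end{Example}

\begin{Example}\label{ex:2}
The implication $(2)\Rightarrow(1)$ of Theorem \ref{t:main} fails for general $v$-sheaves of groups. Let $T$ be the group of measurable maps $[0,1]\to\Z/p$ modulo null sets, with the topology of convergence in measure. It is homeomorphic to Hilbert space \cite[Chapter VI]{BP75}. So maps to $T$ extend from closed subsets of compact Hausdorff spaces, and $\underline T$ is formally smooth.

Functions which are constant on each member of a fixed partition into countably many intervals give a subgroup $\prod_{\mathbb N}\Z/p\subseteq T$. Take a perfectoid field over $K$ which has a Galois extension with this group. The induced $\underline T$-torsor is given by a homomorphism from the Galois group to $T$ with infinite image. It therefore stays non-trivial over every finite extension.
\end{Example}

\end{document}
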